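\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\nn}{\mathfrak n}
\newcommand{\ttt}{\mathfrak t}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\cc}{\mathfrak c}
\newcommand{\zz}{\mathfrak z}
\newcommand{\tM}{\widetilde M}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
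\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\CC}{\operatorname{CC}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{\mathrm{red}}

\title{Multiplicities of the global nilpotent cone via fixed point schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the multiplicity of every irreducible component of the global nilpotent cone, for every complex reductive group. It is a finite sum of non-negative integers, the virtual numbers of sections of the fixed point scheme of a general Higgs field of the component. These numbers are the coefficients of a Weyl-invariant function on the dual torus. For $\GL_n$ they are weighted Euler characteristics of varieties of Higgs-invariant flags, and the nilpotent cone is the characteristic cycle of the function that counts all flags of subsheaves. We also show that the virtual multiplicity of Hausel and Hitchin is a lower bound, attained only by very stable components.
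\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The work of Hausel and Rychlewicz \cite{HR} grew out of an observation about the Hitchin system. On a minuscule upward flow, the Hitchin map is modelled on a fixed point scheme for the action of $\GL_n$ on $\Gr(k,n)$, and this scheme is the spectrum of the equivariant cohomology of $\Gr(k,n)$; see \cite{Hau}. Numerically, the Euler characteristic $\binom nk$ is the multiplicity of a component of the global nilpotent cone. In this paper we show that \emph{every} multiplicity of the global nilpotent cone is a count in a fixed point scheme.

Let $C$ be a smooth projective complex curve of genus $g\ge2$ with canonical bundle $K$. Let $G$ be a connected reductive group with Borel subgroup $B$, maximal torus $T\subset B$ and Weyl group $W$. A Higgs bundle is a $G$-bundle $E$ with a section $\theta\in H^0(C,\ad E\otimes K)$. The Hitchin map $h$ evaluates the invariant polynomials on $\theta$. Its scheme-theoretic zero fibre $N$ in the stack of Higgs bundles is the \emph{global nilpotent cone}. We write
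$$[N]=\sum_\Lambda m(\Lambda)\,[\Lambda],$$
where $\Lambda$ runs over the irreducible components.

Hausel and Hitchin \cite{HH} computed $m(\Lambda)$ when $\Lambda$ is \emph{very stable}, that is, when it contains a stable $\C^\times$-fixed point whose upward flow meets $N$ in that point only. They also showed that from rank three on there are \emph{wobbly} components, which contain no such point. Their method does not apply to these, and the general problem is described as wide open in \cite{BF}.

We start from the Grothendieck--Springer diagram, as in \cite{HR}:
\begin{equation}\label{gs}
\begin{tikzcd}
\tilde\g=G\times^B\bb\arrow{r}\arrow{d}&\ttt\arrow{d}\\
\g\arrow{r}&\cc=\ttt/\!\!/W\rlap{.}
\end{tikzcd}
\end{equation}
The fibre of $\tilde\g$ over $y\in\g$ is the zero scheme of the vector field that $y$ generates on $G/B$. In the same way, a Higgs field $\theta$ generates a $K$-valued vertical vector field on the flag bundle $E/B\to C$.

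\begin{definition}
The \emph{fixed point scheme} $X_\theta\subset E/B$ of $(E,\theta)$ is the zero scheme of this vector field. A \emph{stable section} of $X_\theta$ is a stable map from a curve of genus $g$ to $X_\theta$ whose composition with $X_\theta\to C$ has degree one.
\end{definition}

A stable section has a degree $\lambda$ in the coweight lattice $X_*(T)$, and those of degree $\lambda$ form a proper Deligne--Mumford stack $Z_\lambda(E,\theta)$. When $(E,\theta)$ is a smooth point of $N_\red$ lying on $\Lambda$, we construct a virtual zero-cycle on this stack. Its degree depends only on $\lambda$ and $\Lambda$, and we call it $n_\lambda(\Lambda)$. Let $\rho^\vee$ be half the sum of the positive coroots. We prove the following.

\begin{theorem}\label{main}
Let $\Lambda$ be any irreducible component of the global nilpotent cone of $G$. The virtual numbers $n_\lambda(\Lambda)$ of stable sections are non-negative integers, almost all zero, and
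$$m(\Lambda)=\sum_{\lambda\in X_*(T)}n_\lambda(\Lambda).$$
Moreover, the function
$$P_\Lambda(z)=\sum_\lambda n_\lambda(\Lambda)\,z^{\lambda+(2g-2)\rho^\vee}$$
on the Langlands dual torus is $W$-invariant.
\end{theorem}

Thus $m(\Lambda)=P_\Lambda(1)$. For the very stable components of type $(1,\dots,1)$, the function $P_\Lambda$ is the character of a tensor product of minuscule representations of the dual group (Example~\ref{ex111}). These are the representations which appear in the mirror symmetry of \cite{HH}.

For $\GL_n$ there is a version of the theorem in terms of Euler characteristics. For $d\in\Z^n$, let $L_d(E)$ be Laumon's projective scheme of flags of subsheaves
$$0=E_0\subset E_1\subset\dots\subset E_n=E,\qquad \operatorname{rk}E_i=i,\quad \deg E_i/E_{i-1}=d_i.$$
The $E_i$ need not be subbundles. The flags fixed by a nilpotent $\theta$ form the closed subset
$$\Fl_d(E,\theta)=\{E_\bullet\in L_d(E):\theta(E_i)\subset E_{i-1}\otimes K\text{ for all }i\}.$$

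\begin{theorem}\label{maingl}
Let $G=\GL_n$.
\begin{enumerate}
\item The sum $f(E)=\sum_d\chi(L_d(E))$ is locally finite on $\Bun_G$. Up to an explicit sign on each connected component, $[N]$ is the characteristic cycle of the constructible function $f$.
\item If $(E,\theta)$ is a smooth point of $N_\red$ lying on $\Lambda$, then $\Fl_d(E,\theta)$ is the critical locus of a function on a smooth variety. With $\beta$ the Behrend function of this critical scheme, we have $n_d(\Lambda)=\chi(\Fl_d(E,\theta),\beta)$. Hence
$$m(\Lambda)=\sum_d\chi\big(\Fl_d(E,\theta),\beta\big).$$
\end{enumerate}
\end{theorem}

It is enough to sum over the lattice points of an explicit polytope (Corollary~\ref{range}).

The formula of \cite{HH} for very stable components makes sense for any component $F$ of the stable fixed point locus. It gives a rational number $\mu_F$, the \emph{virtual multiplicity}. Let $\Lambda_F$ be the closure of the downward flow of $F$.

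\begin{theorem}\label{mainvir}
For $G=\GL_n$ we have $m(\Lambda_F)\ge\mu_F$, with equality if and only if $F$ contains a very stable point.
\end{theorem}

Minets and \v Zivanovi\'c \cite{MZ} conjecture a strict inequality between the $t$-analogues of these numbers for wobbly $F$ and all $t\ge1$. Theorem~\ref{mainvir} proves the case $t=1$.

We do not obtain a closed product formula for wobbly components. Theorems~\ref{main} and~\ref{maingl} give a formula without cancellation, evaluated at one general point of the component. Computing its terms for a given wobbly component is still an enumerative problem.

Our proof restricts the Hitchin system to the totally split part of its base, where a global version of \eqref{gs} is birational, and then specialises to the origin. Specialising along the Grothendieck--Springer family is a standard device in Springer theory; see \cite{CG}, and \cite{BMO} for its use with stable maps. That $N$ is, as a set, the image of the global Springer resolution is due to Laumon \cite{Lau88} and Ginzburg \cite{Gin}. Beilinson and Drinfeld \cite{BD} showed that $[N]$ is the characteristic cycle of the Hecke eigensheaves attached to opers. Eisenstein series are also eigensheaves \cite{Lau90,BG}, so the geometric Langlands correspondence suggests Theorem~\ref{maingl}(1). Our argument does not use that correspondence.

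There are several other results on multiplicities. The components for $\GL_n$ were classified by Bozec \cite{Boz}. Bai and Fang \cite{BF} study the generically regular components and prove non-reducedness results. Multiplicities for Hilbert schemes of elliptic surfaces are computed in \cite{MZ}. For central quotients of $\mathrm{SL}_n$, the recent preprint \cite{Rec} gives a recursion for the multiplicities in terms of local Euler obstructions of the projections of the components to $\Bun_G$. The formula here is not recursive, has non-negative terms, and holds for all $G$.

The paper is organised as follows. Section~\ref{secgen} collects the background. In Section~\ref{secmain} we construct the total fixed point scheme and prove Theorem~\ref{main}. Section~\ref{secgl} contains the proof of Theorem~\ref{maingl} and examples. In Section~\ref{secvir} we prove Theorem~\ref{mainvir}.

\section{Generalities}\label{secgen}

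\subsection{Notation}
We work over $\C$, and Chow groups have rational coefficients. The Lie algebras of $G$, $B$, $T$ are $\g$, $\bb$, $\ttt$, and $\nn=[\bb,\bb]$. The roots of $\nn$ are positive and their sum is $2\rho$. We identify $\g$ with $\g^*$ by an invariant form, the trace form for $\GL_n$. The Hitchin base is denoted by $\A$. We put
$$\aaa=H^0(C,\ttt\otimes K),\qquad \aaa^\circ=\{\omega\in\aaa:\alpha(\omega)\ne0\text{ in }H^0(C,K)\text{ for all roots }\alpha\}.$$
The set $\aaa^\circ$ is open and dense in $\aaa$. The quotient map $\ttt\to\cc$ induces a map $\aaa\to\A$.

\subsection{The Hitchin map on a chart}
Multiplicities are preserved by smooth pullback, and our constructions will commute with it. We therefore fix a smooth morphism $U\to\Bun_G$, where $U$ is a smooth connected affine variety of dimension $D$. Let $M$ be the scheme of Higgs fields on the bundles parametrised by $U$. It is the closed subscheme of $T^*U$ of covectors that vanish along the fibres of $U\to\Bun_G$. From now on, $N=h^{-1}(0)\subset M$.

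\begin{theorem}[\cite{Lau88,Gin,BD}]\label{lag}
The variety $N_\red$ is Lagrangian in $T^*U$. In particular, it has pure dimension $D$.
\end{theorem}

The reductive case follows from the semisimple one, as $\Bun_G$ is smooth over $\Bun_{G^{\mathrm{ad}}}$. The following consequence is well known.

\begin{lemma}\label{flat}
The map $h\colon M\to\A$ is flat, with fibres of pure dimension $D$.
\end{lemma}

\begin{proof}
Write $\g=\zz\oplus\g'$, where $\zz$ is the centre and $\g'=[\g,\g]$. Represent the cohomology of the $\g'$-part of $\ad E\otimes K$ by a map of vector bundles $F^0\to F^1$ on $U$. Then $M$ is the product of $H^0(C,\zz\otimes K)$ with the zero scheme of a section of $F^1$ on the total space of $F^0$. Its expected dimension is
$$D+(g-1)\dim\g'+g\dim\zz=D+\dim\A.$$
The local fibre dimension of $h$ is upper semicontinuous and invariant under scaling of $\theta$. Letting $\theta$ tend to $0$, we see from Theorem~\ref{lag} that it is at most $D$. Hence $M$ is a local complete intersection of the expected dimension, and $h$ is flat.
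\end{proof}

We will work with the base change
$$\tM=M\times_\A\aaa.$$
It is flat over $\aaa$ and has pure dimension $D+\dim\aaa$. Its fibre over $\omega$ is denoted by $M_\omega$, so that $M_0=N$ as schemes.

\subsection{Localised Euler classes}
Let $s$ be a section of a vector bundle of rank $k$ on a smooth Deligne--Mumford stack $Y$ of pure dimension. The localised Euler class $e(s)$ is a class of dimension $\dim Y-k$ on the zero scheme of $s$. We use three standard facts; see \cite[Chapters 6 and 14]{Ful} and \cite{Vis}.
\begin{itemize}
\item On an open set where the zero scheme has dimension $\dim Y-k$, the class $e(s)$ is its fundamental cycle.
\item The refined Gysin pullback of $e(s)$ to a smooth substack is the localised Euler class of the restricted section.
\item Refined Gysin pullbacks commute with proper pushforward.
\end{itemize}

\subsection{Regular elements}
An element of $\g$ is \emph{regular} if its centraliser has dimension $\dim\ttt$. Such an element lies in finitely many Borel subalgebras, and $\g^\reg\to\cc$ is smooth \cite{Kos}. Consequently, \eqref{gs} induces an isomorphism
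\begin{equation}\label{cart}
\tilde\g|_{\g^\reg}\xrightarrow{\ \cong\ }\g^\reg\times_\cc\ttt,
\end{equation}
since this is a finite birational map onto a smooth variety. For any $t\in\ttt$, adding the simple root vectors to $t$ gives a regular element; see \cite{Kos} or \cite[Section~2.6]{HR}. So the regular elements are dense in $t+\nn$.

We call $\theta$ \emph{regular} if it is regular at every point of $C$. This is an open condition, and it defines $\tM^\reg\subset\tM$.

\section{Main theorem for reductive groups}\label{secmain}

\subsection{Stable reductions}
A \emph{stable reduction} of $E$ is a stable map $\sigma\colon\Sigma\to E/B$ of genus $g$ such that the composite $p\colon\Sigma\to C$ has degree one. Then $\Sigma$ is a copy of $C$ with trees of rational curves attached, and the trees map to fibres of $E/B$. We have $Rp_*\OO_\Sigma=\OO_C$, also in families.

The map $\sigma$ is a reduction of $p^*E$ to $B$. For a representation $V$ of $B$, we write $V_\sigma$ for the associated bundle on $\Sigma$. The \emph{degree} of $\sigma$ is the coweight $\lambda$ with $\deg(\C_\mu)_\sigma=\langle\mu,\lambda\rangle$ for all characters $\mu$. If $\Sigma=C$, we call $\sigma$ \emph{honest}. The honest reductions form an open substack.

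\begin{theorem}[Campbell \cite{Cam}]
The stable reductions of degree $\lambda$ of the bundles parametrised by $U$ form a smooth Deligne--Mumford stack $Q_\lambda$, which is proper over $U$.
\end{theorem}

By Riemann--Roch,
\begin{equation}\label{dimQ}
\dim Q_\lambda=D-\langle2\rho,\lambda\rangle-(g-1)\dim\nn=D-\chi(\Sigma,\nn_\sigma\otimes p^*K).
\end{equation}

\subsection{The total fixed point scheme}

\begin{definition}
The \emph{total fixed point scheme} $Z_\lambda\subset Q_\lambda\times_UM$ is the closed substack on which $p^*\theta$ is a section of $\bb_\sigma\otimes p^*K$.
\end{definition}

The condition says that $\sigma$ factors through $X_\theta$. The image of $p^*\theta$ under $\bb\to\ttt$ is an element $\omega\in H^0(\Sigma,\ttt\otimes p^*K)=\aaa$, which we call the \emph{eigenvalue} of $(\sigma,\theta)$. It has the same invariants as $\theta$. Hence we get a proper morphism
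$$\pi\colon Z_\lambda\longrightarrow\tM.$$
We write $Z_{\lambda,0}$ for the fibre over $0\in\aaa$. The fibre of $Z_{\lambda,0}\to N$ over $(E,\theta)$ has the same points as the stack $Z_\lambda(E,\theta)$ of the introduction. The two therefore have the same Chow groups, and we will not distinguish them.

\begin{lemma}\label{virt}
The stack $Z_\lambda$ is the zero scheme of a section $s$ of a vector bundle on a stack that is smooth over $\aaa$. The class $[Z_\lambda]^\vir:=e(s)$ has dimension $D+\dim\aaa$.
\end{lemma}

\begin{proof}
Let $\varpi\colon\mathcal C\to Q_\lambda$ be the universal curve, and put $V_K=V_\sigma\otimes p^*K$. Every section of $p^*(\ad E\otimes K)$ comes from a unique Higgs field on $C$. So $Z_\lambda$ represents the functor of fibrewise sections of $\bb_K$ over $Q_\lambda$.

Choose a $\varpi$-ample line bundle $\OO(1)$ and $k\gg0$. Dualising the surjection $\varpi^*\varpi_*(\nn_K^\vee(k))\to\nn_K^\vee(k)$ and twisting by $\OO(k)$, we get an exact sequence of vector bundles
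$$0\to\nn_K\to\V^0\to\V^1\to0,\qquad R^1\varpi_*\V^0=R^1\varpi_*\V^1=0.$$
The pushout $\V'=(\V^0\oplus\bb_K)/\nn_K$ fits into exact sequences
$$0\to\bb_K\to\V'\to\V^1\to0,\qquad0\to\V^0\to\V'\to\ttt_K\to0.$$
Put $F^i=\varpi_*\V^i$ and $F'=\varpi_*\V'$. The second sequence gives
$$0\to F^0\to F'\to\aaa\otimes\OO\to0,$$
also after any base change. So $F'$ is a vector bundle whose formation commutes with base change, and its total space is smooth over $\aaa$. By the first sequence, $Z_\lambda$ is the zero scheme on this total space of the section of $F^1$ given by $F'\to F^1$. Finally, $\operatorname{rk}F^0-\operatorname{rk}F^1=\chi(\Sigma,\nn_K)$, and the dimension follows from \eqref{dimQ}.
\end{proof}

Let $0^!$ be the refined Gysin pullback along $\{0\}\to\aaa$. We put
$$[Z_{\lambda,0}]^\vir=0^![Z_\lambda]^\vir.$$
This class has dimension $D$. It is the localised Euler class attached to the complex $[F^0\to F^1]=R\varpi_*\nn_K$.

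\begin{definition}\label{defn}
Let $\xi=(E,\theta)$ be a smooth point of $N_\red$ lying on $\Lambda$. Choose a smooth locally closed subvariety $S\subset T^*U$ of dimension $D$ that meets $N_\red$ only at $\xi$, and does so transversally. The Gysin pullback $S^![Z_{\lambda,0}]^\vir$ is a zero-cycle on the proper stack $Z_\lambda(E,\theta)$. We define $n_\lambda(\Lambda)$ to be its degree.
\end{definition}

As $S^!$ commutes with $\pi_*$, and $S^![\Lambda]=[\xi]$, we have
\begin{equation}\label{coef}
\pi_*[Z_{\lambda,0}]^\vir=\sum_\Lambda n_\lambda(\Lambda)[\Lambda].
\end{equation}
So $n_\lambda(\Lambda)$ does not depend on $\xi$ or $S$. By Proposition~\ref{push} below, it does not depend on the choices in Lemma~\ref{virt} either.

\subsection{Structure over the regular locus}

\begin{lemma}\label{iso}
Over $\tM^\reg$, the map $\coprod_\lambda Z_\lambda\to\tM$ is an isomorphism, and all reductions are honest.
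\end{lemma}

\begin{proof}
If $\theta$ is regular, then $X_\theta\to C$ is finite. A tree of rational curves in $\Sigma$ would be contracted by $\sigma$, which stability forbids. So the preimage of $\tM^\reg$ lies in the open substack of honest reductions. Now take a family $(E,\theta,\omega)$ in $\tM^\reg$. An honest reduction fixed by $\theta$ with eigenvalue $\omega$ is the same as a lift of $(\theta,\omega)$ along \eqref{cart}, twisted by $E$ and $K$. There is exactly one such lift.
\end{proof}

\begin{lemma}\label{dense}
The open subset $\tM^\reg$ is dense in $\tM$.
\end{lemma}

\begin{proof}
Since $\tM$ is flat over $\aaa$, the preimage of $\aaa^\circ$ is dense. So it is enough to prove that the regular Higgs fields are dense in $M_\omega$ for $\omega\in\aaa^\circ$.

Let $\mathcal R$ be the stack of $B$-bundles $\sigma$ on $C$ together with a section $\theta$ of $\bb_\sigma\otimes K$ with eigenvalue $\omega$. Let $C^\circ\subset C$ be the complement of the zeros of all the $\alpha(\omega)$. Every Higgs field in $M_\omega$ is regular semisimple on $C^\circ$. By \eqref{cart}, it fixes a reduction over $C^\circ$ with eigenvalue $\omega$. This reduction extends to $C$, because $G/B$ is proper, and the two conditions extend by continuity. Thus
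$$\mathcal R\times_{\Bun_G}U\longrightarrow M_\omega$$
is surjective, and it suffices to show that regular fields are dense in $\mathcal R$.

Fix one of the finitely many points $x\in C\setminus C^\circ$, and trivialise $K$ at $x$. Consider the evaluation map
$$\mathcal R\longrightarrow[(\omega(x)+\nn)/B].$$
The obstructions to lifting infinitesimal deformations along it lie in $\mathbb H^2$ of the complex
$$\bb_\sigma(-x)\xrightarrow{\ \ad\theta\ }\nn_\sigma\otimes K(-x),$$
placed in degrees $0$ and $1$. The differential is surjective on $C^\circ$. Its cokernel is thus a torsion sheaf, and $\mathbb H^2=H^1(\operatorname{coker})=0$. So the evaluation map is smooth, and in particular open. As regular elements are dense in $\omega(x)+\nn$, the fields regular at $x$ form a dense open substack of $\mathcal R$. Intersecting these substacks over all $x\in C\setminus C^\circ$ proves the claim.
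\end{proof}

By Lemma~\ref{iso}, $\tM^\reg$ is the disjoint union of open subschemes $\tM^\reg_\lambda$, according to the degree of the reduction. Only finitely many are non-empty, since $\tM$ is of finite type. Let $[\tM_\lambda]$ be the closure in $\tM$ of the fundamental cycle of $\tM^\reg_\lambda$. By Lemma~\ref{dense},
\begin{equation}\label{sum}
[\tM]=\sum_\lambda[\tM_\lambda].
\end{equation}

\begin{proposition}\label{push}
We have $\pi_*[Z_\lambda]^\vir=[\tM_\lambda]$.
\end{proposition}

\begin{proof}
Both sides are classes of dimension $D+\dim\aaa=\dim\tM$. Such a class is a linear combination of the irreducible components of $\tM$, with unique coefficients. By Lemma~\ref{dense}, we can read off the coefficients on $\tM^\reg$. There $Z_\lambda$ is isomorphic to $\tM^\reg_\lambda$ by Lemma~\ref{iso}. In particular it has the expected dimension, so its virtual class is its fundamental cycle.
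\end{proof}

\subsection{The Weyl group action}
The group $W$ acts on $\tM$ by $w(E,\theta,\omega)=(E,\theta,w\omega)$. We also let it act on degrees by
$$w\bullet\lambda=w\big(\lambda+(2g-2)\rho^\vee\big)-(2g-2)\rho^\vee.$$

\begin{lemma}\label{weyl}
We have $w_*[\tM_\lambda]=[\tM_{w\bullet\lambda}]$.
\end{lemma}

\begin{proof}
It is enough to treat the reflection $w$ in a simple root $\alpha$. Take $(E,\theta,\omega)\in\tM^\reg_\lambda$ with $\omega\in\aaa^\circ$; such points are dense in $\tM^\reg_\lambda$. Let $\sigma$ and $\sigma'$ be the reductions fixed by $\theta$ with eigenvalues $\omega$ and $w\omega$. We have to show that $\sigma'$ has degree $w\bullet\lambda$.

Over $C^\circ$, and hence over $C$, both induce the same reduction to the minimal parabolic subgroup $P_\alpha$. They are therefore sections of one ruled surface $Y\subset E/B$, with fibre $P_\alpha/B$. By \eqref{cart}, $X_\theta$ embeds in the total space of $\ttt\otimes K$, and there $\sigma$ and $\sigma'$ become $\omega$ and $w\omega=\omega-\alpha(\omega)\alpha^\vee$. So their scheme-theoretic intersection is the divisor of $\alpha(\omega)$, and
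$$\sigma\cdot\sigma'=2g-2\quad\text{on }Y.$$
Numerically, $\sigma'=\sigma+k\cdot(\text{fibre})$ for some $k\in\Z$. The normal bundle of $\sigma$ in $Y$ is associated with the character $-\alpha$, so $\sigma^2=-\langle\alpha,\lambda\rangle$. It follows that $k=\langle\alpha,\lambda\rangle+2g-2$. The line bundle associated with a character $\mu$ has degree $-\langle\mu,\alpha^\vee\rangle$ on a fibre. Hence $\sigma'$ has degree $\lambda-k\alpha^\vee=w\bullet\lambda$.
\end{proof}

\subsection{Proof of the multiplicity formula}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply $0^!$ to Proposition~\ref{push}. By \eqref{coef}, we get
\begin{equation}\label{special}
0^![\tM_\lambda]=\pi_*[Z_{\lambda,0}]^\vir=\sum_\Lambda n_\lambda(\Lambda)[\Lambda].
\end{equation}
Each component of $\tM$ meets the fibre over $0$ properly, because $\dim N=D$. So the left-hand side is an effective cycle with integer coefficients \cite[Proposition~7.1]{Ful}. It vanishes for almost all $\lambda$.

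Since $\tM\to\aaa$ is flat, $0^![\tM]=[N]$. Summing \eqref{special} over $\lambda$ and using \eqref{sum}, we obtain
\begin{equation}\label{cycle}
[N]=\sum_\lambda\pi_*[Z_{\lambda,0}]^\vir.
\end{equation}
The coefficient of $\Lambda$ gives $m(\Lambda)=\sum_\lambda n_\lambda(\Lambda)$.

Finally, $W$ acts on $\tM$ over its linear action on $\aaa$, and it acts trivially on the fibre $N$. Hence $0^!w_*=0^!$. By Lemma~\ref{weyl} and \eqref{special}, $n_{w\bullet\lambda}(\Lambda)=n_\lambda(\Lambda)$. This is the $W$-invariance of $P_\Lambda$.
\end{proof}

The symmetry has the following consequence; compare \cite{BF} for $\GL_n$.

\begin{corollary}
Let $\Lambda$ be a component whose bundles have topological type $c\in\pi_1(G)$. Then $m(\Lambda)$ is a sum of cardinalities of $W$-orbits of coweights in the class $c$. In particular:
\begin{enumerate}
\item if $c$ has non-trivial image in $\pi_1(G^{\mathrm{ad}})$, then $m(\Lambda)>1$;
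\item for $\GL_n$ and bundles of degree $c$, the number $n/\gcd(n,c)$ divides $m(\Lambda)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The degree of an honest reduction of $E$ has class $c$, and $(2g-2)\rho^\vee$ lies in the coroot lattice. So all exponents in $P_\Lambda$ have class $c$, which gives the first claim. A $W$-invariant coweight is central, which gives (1). For (2), let $\Z/n\subset S_n$ act by cyclic shifts on the integer vectors with sum $c$. The order of each stabiliser divides both $n$ and $c$.
\end{proof}

\section{The general linear group}\label{secgl}

In this section $G=\GL_n$, and $B$ consists of the upper-triangular matrices. An honest reduction of degree $d\in\Z^n$ is a flag of subbundles with quotients of degrees $d_i$. We have $\aaa=H^0(C,K)^n$. We replace stable reductions by flags of subsheaves, on which the fixed point equation is the vanishing of a one-form.

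\subsection{Laumon spaces}
Let $\mathcal L_d$ be the stack of vector bundles with a flag of subsheaves of type $d$, and put $L_d=\mathcal L_d\times_{\Bun_G}U$. The map $\tau\colon L_d\to U$ is projective, with fibres $L_d(E)$.

Write $\iota_i\colon E_i\to E_{i+1}$ for the inclusions. Deformations of a flag are controlled by the complex
\begin{equation}\label{defc}
\bigoplus_{i=1}^n\mathcal End(E_i)\longrightarrow\bigoplus_{i=1}^{n-1}\mathcal Hom(E_i,E_{i+1}),\qquad(a_i)\longmapsto(a_{i+1}\iota_i-\iota_ia_i).
\end{equation}
The differential is generically surjective, so $\mathbb H^2=0$ and $\mathcal L_d$ is smooth, as in \cite{Lau90}. Therefore $L_d$ is smooth, and by Riemann--Roch
$$\dim L_d=D+\sum_{i<j}\big(d_j-d_i-(g-1)\big).$$
The parity of this dimension does not depend on $d$. Indeed,
\begin{equation}\label{sign}
(-1)^{\dim L_d}=(-1)^D\varepsilon,\qquad\varepsilon:=(-1)^{(n-1)\deg E+\binom n2(g-1)}.
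\end{equation}

Let $q_i\colon L_d\to\operatorname{Pic}(C)$ send a flag to $\det E_i\otimes\det E_{i-1}^{-1}$. We view the elements of $H^0(C,K)$ as invariant one-forms on $\operatorname{Pic}(C)$, and put
$$\eta_\omega=\sum_iq_i^*\omega_i\qquad\text{for }\omega\in\aaa.$$
On the smooth variety $L_d\times_UT^*U\times\aaa$, consider the section
$$s(E_\bullet,\xi,\omega)=\tau^*\xi-\eta_\omega$$
of the pullback of $T^*L_d$. Let $Y_d$ be its zero scheme. The class $e(s)$ has dimension $D+\dim\aaa$, and the projection $\pi\colon Y_d\to T^*U\times\aaa$ is proper.

\begin{lemma}\label{zeros}
A point $(E_\bullet,\xi,\omega)$ lies in $Y_d$ if and only if $\xi$ is a Higgs field $\theta$ and
\begin{equation}\label{inv}
(\theta-\omega_i)(E_i)\subset E_{i-1}\otimes K\qquad\text{for all }i.
\end{equation}
On the open set of flags of subbundles, $Y_d$ coincides as a scheme with the honest part of $Z_d$.
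\end{lemma}

\begin{proof}
The form $\eta_\omega$ is pulled back from $\mathcal L_d$, and $L_d\to\mathcal L_d$ is a base change of $U\to\Bun_G$. So the component of the equation $s=0$ along the fibres of $L_d\to\mathcal L_d$ says exactly that $\xi\in M$. What remains is the vanishing of $\theta-\eta_\omega$ as a covector on $\mathcal L_d$.

By Serre duality applied to \eqref{defc}, the cotangent space of $\mathcal L_d$ is $\mathbb H^1$ of the complex
$$\bigoplus_{i=1}^{n-1}\mathcal Hom(E_{i+1},E_i)\otimes K\longrightarrow\bigoplus_{i=1}^n\mathcal End(E_i)\otimes K,\qquad(b_i)\longmapsto(\iota_{i-1}b_{i-1}-b_i\iota_i),$$
where $b_0=b_n=0$. The derivative of the determinant is the trace. Hence our covector is the image of the global section
$$\big(\omega_2-\omega_1,\ \dots,\ \omega_n-\omega_{n-1},\ \theta-\omega_n\big)$$
of the second term. It vanishes if and only if this section is the differential of a global section $(b_i)$. By descending induction on $i$, that equation is equivalent to
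$$\iota_{i-1}b_{i-1}=(\theta-\omega_i)|_{E_i}\qquad\text{for all }i.$$
Such $b_i$ exist exactly when \eqref{inv} holds.

On flags of subbundles, $\mathcal L_d$ is a part of $\Bun_B$. Its covectors are the sections of $(\g/\nn)_\sigma\otimes K$, also in families. The equation becomes $\theta\equiv\omega$ modulo $\nn_\sigma\otimes K$, which defines the honest part of $Z_d$.
\end{proof}

By \eqref{inv}, the characteristic polynomial of $\theta$ has roots $\omega_1,\dots,\omega_n$. So $\pi$ maps $Y_d$ into $\tM$, as a set.

\begin{proposition}\label{pushgl}
We have $\pi_*e(s)=[\tM_d]$.
\end{proposition}

\begin{proof}
Suppose that $\theta$ is regular and \eqref{inv} holds. At each point of $C$, the polynomial with roots $\omega_{i+1},\dots,\omega_n$ divides the characteristic polynomial of $\theta$, which is also its minimal polynomial. So
$$\prod_{j>i}(\theta-\omega_j)\colon E\longrightarrow E\otimes K^{n-i}$$
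has rank $i$ at every point. Its image is a subbundle of rank $i$ contained in $E_i\otimes K^{n-i}$. Therefore $E_i$ is a subbundle.

By Lemmas~\ref{zeros} and~\ref{iso}, the part of $Y_d$ over $\tM^\reg$ is then isomorphic to $\tM_d^\reg$. We conclude as in Proposition~\ref{push}.
\end{proof}

\subsection{Characteristic cycles and Euler characteristics}
We recall two results. The first is that the characteristic cycle is an isomorphism from constructible functions on a smooth variety to conical Lagrangian cycles. We normalise it by $\CC(\mathbf 1_V)=(-1)^{\dim V}[T^*_VU]$ for smooth closed $V\subset U$. It commutes with proper direct images \cite[Chapter~IX]{KS}. For a proper map $\tau\colon L\to U$ of smooth varieties, this says that
\begin{equation}\label{ks}
\CC(\tau_*\mathbf 1)=(-1)^{\dim L}\,\pi_*e(\tau^*\xi).
\end{equation}
Here $(\tau_*\mathbf 1)(u)=\chi(\tau^{-1}(u))$, the section $\tau^*\xi$ of $T^*L$ lives on $L\times_UT^*U$, and $\pi$ is the projection to $T^*U$.

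The second is Behrend's theorem \cite{Beh}. Let $\psi$ be a regular function on a smooth variety $L$ whose critical scheme $R$ is projective. Then
\begin{equation}\label{beh}
\deg e(d\psi)=\chi(R,\beta):=\sum_{k\in\Z}k\,\chi(\beta^{-1}(k)),\qquad\beta(y)=(-1)^{\dim L}\big(1-\chi(F_y)\big),
\end{equation}
where $F_y$ is the Milnor fibre of $\psi$ at $y$. At a point where $R$ is smooth, $\beta=(-1)^{\dim R}$. At an isolated point, $\beta$ is the length of $R$ there.

\begin{proof}[Proof of Theorem~\ref{maingl}]
The restriction of $s$ to $\omega=0$ is $\tau^*\xi$. Apply $0^!$ to Proposition~\ref{pushgl} and compare with \eqref{special}. This gives
\begin{equation}\label{glcoef}
\pi_*e(\tau^*\xi)=\sum_\Lambda n_d(\Lambda)[\Lambda].
\end{equation}
By \eqref{ks} and \eqref{sign}, the left-hand side is $(-1)^D\varepsilon\,\CC(\tau_*\mathbf 1)$. It vanishes for almost all $d$. As $\CC$ is injective, so does the function $\tau_*\mathbf 1=\chi(L_d(-))$ on $U$. Summing over $d$ and using Theorem~\ref{main}, we obtain
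$$[N]=(-1)^D\varepsilon\,\CC(f).$$
This proves (1).

For (2), let $\xi=(E,\theta)\in T_u^*U$ be a smooth point of $N_\red$ lying on $\Lambda$. Choose a regular function $\varphi$ on $U$ with $d\varphi_u=\xi$ and with general second derivatives at $u$. The tangent space of $N_\red$ at $\xi$ is Lagrangian, so the graph $S$ of $d\varphi$ is transverse to it. After shrinking $U$ around $u$, the graph meets $N$ only at $\xi$.

Now apply $S^!$ to \eqref{glcoef}. On $L_d\times_US\cong L_d$, the section $\tau^*\xi$ is $d(\varphi\circ\tau)$. Hence
$$n_d(\Lambda)=\deg e\big(d(\varphi\circ\tau)\big).$$
By Lemma~\ref{zeros}, the critical points of $\varphi\circ\tau$ are the flags over the points of $S\cap N$ that satisfy \eqref{inv} with $\omega=0$. They form the projective variety $\Fl_d(E,\theta)$. The claim follows from \eqref{beh}.
\end{proof}

\begin{corollary}\label{range}
Let $(E,\theta)$ be as in Theorem~\ref{maingl}(2), and let $\delta_i$ be the largest degree of a rank $i$ subsheaf of $\ker\theta^i$. Put $\nu_j=d_j+(g-1)(n+1-2j)$. Then $n_d(\Lambda)=0$ unless $\sum_j\nu_j=\deg E$ and
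$$\sum_{j\in I}\nu_j\le\delta_{|I|}+|I|\,(n-|I|)(g-1)\qquad\text{for all non-empty }I\subset\{1,\dots,n\}.$$
\end{corollary}

\begin{proof}
A flag in $\Fl_d(E,\theta)$ has $E_i\subset\ker\theta^i$. This gives the inequality for $I=\{1,\dots,i\}$. The others follow from the symmetry of $P_\Lambda=\sum_dn_d(\Lambda)z^\nu$.
\end{proof}

\subsection{Examples and comments}

\begin{example}\label{ex111}
Let $E=\ell_1\oplus\dots\oplus\ell_n$ be a sum of line bundles, and let $\theta$ have components $b_k\colon\ell_{k+1}\to\ell_k\otimes K$. Assume that $(E,\theta)$ is stable and that $b_1\cdots b_{n-1}$ has simple zeros. Then it is very stable by \cite{HH}, so it is a smooth point of $N_\red$ (Remark~\ref{smooth}). Let $m_k$ be the number of zeros of $b_k$.

A fixed flag satisfies
$$\theta^{n-i}(E\otimes K^{i-n})\subset E_i\subset\ker\theta^i.$$
So it is determined by independent choices at the zeros of the $b_k$. At a zero of $b_k$, choose local generators $e_j$ of $\ell_j$ with $\theta e_{j+1}=e_j$ for $j\neq k$. The quotient $V_i=\ker\theta^i/\operatorname{im}\theta^{n-i}$ is a vector space with basis
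$$\{e_j:\max(0,k-n+i)<j\le\min(i,k)\}.$$
We must choose subspaces of the $V_i$ that are preserved by two families of maps: $V_i\to V_{i+1}$, $e_j\mapsto e_j$, and $V_{i+1}\to V_i$, $e_j\mapsto e_{j-1}$. The composite is a single Jordan block on $V_i$, so each subspace is spanned by an initial segment of the basis. The choices are thus the order ideals in the poset of pairs $(i,j)$, which is a $k\times(n-k)$ rectangle. They correspond to the $\binom nk$ torus-fixed points of $\Gr(k,n)$, and their degrees run through the weights of $\bigwedge^k\C^n$, up to a common shift.

Altogether there are $\prod_k\binom nk^{m_k}$ fixed flags. This is the value of $m(\Lambda)$ found in \cite{HH}, so $\beta=1$ at each of them. Up to a power of the determinant, $P_\Lambda$ is the character of
$$\bigotimes_k\Big(\textstyle\bigwedge^k\C^n\Big)^{\otimes m_k}.$$
\end{example}

\begin{example}
Let $\Lambda$ be the zero section, and let $E$ be a very stable vector bundle. Near $E$, the cycle $\CC(\tau_*\mathbf 1)$ is a multiple of the zero section. So $n_d(\Lambda)=\varepsilon\,\chi(L_d(E))$. Combining Theorem~\ref{maingl} with the value of $m(\Lambda)$ from \cite{HH}, we find that $\varepsilon\,\chi(L_d(E))\ge0$ for all $d$, and that
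$$\sum_d\big|\chi(L_d(E))\big|=\prod_{k=2}^nk^{(2k-1)(g-1)}.$$
For instance, take $n=g=2$ and $E$ general of degree $1$. Its line subsheaves have degree at most $0$, and classically there are four of degree $0$. By Corollary~\ref{range} only $d=(0,1)$ and $d=(-1,2)$ contribute, and the Weyl group exchanges them. Hence $P_\Lambda=4z_1+4z_2$ and $m(\Lambda)=8$.
\end{example}

\begin{remark}
In both of these examples $(E,\theta)$ is fixed by $\C^\times$. On a wobbly component, Theorem~\ref{maingl} is applied at a general point of the downward flow instead. We do not know whether $P_\Lambda$ is always the character of a representation of the dual group.
\end{remark}

\section{Comparison with the virtual multiplicity}\label{secvir}

Let $\mathcal M^s$ be the smooth moduli space of stable Higgs bundles of rank $n$ and fixed degree. The corresponding stack is a gerbe over it, so the multiplicities are the same on both. Let $F$ be a component of the fixed point locus of the scaling action.

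Let $w_1,\dots,w_r$ be the positive weights on the tangent space at a point of $F$. Upward flows are Lagrangian \cite{HH}, so $r=\dim\A$. Choose linear coordinates $h_1,\dots,h_r$ on $\A$ of weights $a_1,\dots,a_r$. The virtual multiplicity of \cite{HH}, evaluated at $t=1$, is
$$\mu_F=\frac{a_1\cdots a_r}{w_1\cdots w_r}.$$

\begin{proof}[Proof of Theorem~\ref{mainvir}]
Linearise the action of the circle near a point of $F$. We get holomorphic coordinates $(x,u,y)$, where $x_i$ has weight $w_i$, the $u$'s have weight zero and the $y$'s have negative weights. Locally, $\Lambda_F=\{x=0\}$, and the upward flow of the fixed point $(0,u_0,0)$ is $\{u=u_0,\ y=0\}$.

Every monomial in the Taylor series of $h_j$ has total weight $a_j$. So its weighted degree in $x$ is at least $a_j$, with equality exactly when it does not involve $y$. In other words,
\begin{equation}\label{lead}
h_j(x,u,y)=h_j(x,u,0)+(\text{terms of weighted degree}>a_j\text{ in }x).
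\end{equation}

Near a general point of $\Lambda_F$, the complete intersection $N$ is finite and flat of degree $m(\Lambda_F)$ over $\{x=0\}$. Hence, for general small $(u,y)$, the number $m(\Lambda_F)$ is the intersection multiplicity at $x=0$ of the $r$ hypersurfaces $h_j(x,u,y)=0$.

Substitute $x_i=s_i^{w_i}$. This multiplies the intersection multiplicity by $w_1\cdots w_r$. By \eqref{lead}, the $j$-th equation now has order at least $a_j$ in $s$, and its part of degree $a_j$ is $h_j(s^w,u,0)$. By \cite[Section~12.4]{Ful}, an intersection multiplicity of hypersurfaces is at least the product of their orders, with equality if and only if the initial forms have no common non-trivial zero. Thus
$$w_1\cdots w_r\cdot m(\Lambda_F)\ge a_1\cdots a_r,$$
and equality holds exactly when $x=0$ is the only common zero of the $h_j(x,u,0)$. This says that the general point $(0,u,0)$ of $F$ is very stable. Very stability is an open condition on the irreducible variety $F$, so the theorem follows.
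\end{proof}

\begin{remark}\label{smooth}
At a very stable point, the leading terms in \eqref{lead} have only the trivial common zero. They then dominate the remaining terms for small $x$, uniformly in $(u,y)$ near that point. So $N_\red=\{x=0\}$ there, and $N_\red$ is smooth, as used in Example~\ref{ex111}.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{mainvir} uses only the smoothness of the moduli space near $F$ and the equality $r=\dim\A$. It applies unchanged at the smooth fixed points for other groups, and to the components of the core of any smooth pre-integrable system in the sense of \cite{MZ}.
\end{remark}

\end{document}
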